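\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\ci}[1]{\mathscr{#1}}
\newcommand{\de}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}[1]{\lVert#1\rVert}

\title{Classification and periods of the cylindrical singular solutions to the critical equation in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify, for every $n\ge1$, the positive solutions $u(|z|,t)$ of
$$-\D_{\H^n}u=u^{\frac{Q+2}{Q-2}}$$
on $\H^n\setminus\{0\}$ that are singular at the origin, with no growth assumption. Up to rescaling they form a single curve, parametrized by the Pohozaev invariant. One of them is homogeneous, and each of the others has a smallest period $T$ with respect to dilations. Every $T\ge\exp(2\pi/\sqrt{2n})$ occurs, no $T\le\exp(2\pi/\sqrt{3n+5})$ occurs, and every large $T$ occurs exactly once. The proof uses sharp pointwise estimates to embed the set of solutions in a phase plane.
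\end{abstract}

\section{Introduction}

Let $\H^n$ be the Heisenberg group and $Q=2n+2$ its homogeneous dimension. Up to normalization, the contact forms of constant positive Webster curvature in the standard conformal class are given by the positive solutions of
\begin{equation}\label{Eq}
-\D_{\H^n}u=u^p,\qquad p=\frac{Q+2}{Q-2}=1+\frac2n .
\end{equation}
Jerison and Lee \cite{JL} proved that the positive entire solutions in $L^{p+1}(\H^n)$ are the translates and rescalings of one explicit function. We call them \emph{bubbles}. A proof under cylindrical symmetry is in \cite{GV}, and the integrability assumption has recently been removed, see \cite{CLMR} and \cite{Li}.

For the Yamabe equation on the punctured Euclidean space, the singular solutions are radial \cite{CGS}. An ordinary differential equation then shows that they form the Fowler family, which joins a homogeneous solution to a chain of bubbles.

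Much less is known on $\H^n\setminus\{0\}$. By a \emph{solution} we mean a smooth positive solution of \eqref{Eq} on this set. It is \emph{singular} if it does not extend smoothly to the origin, and \emph{cylindrical} if it depends only on $(|z|,t)$. Its \emph{rescalings} are the solutions $\lambda^nu\circ\delta_\lambda$, and $T>1$ is a \emph{period} of $u$ if
$$u\circ\delta_T=T^{-\frac{Q-2}{2}}u .$$
Afeltra \cite{Af1} constructed, by perturbing a sum of bubbles, a cylindrical solution of smallest period $T$ for every $T$ above a non explicit threshold. In \cite{Af2} he found a homogeneous cylindrical solution, and showed that periodic solutions bifurcate from it at arbitrarily large values of $T$. Other constructions of singular or periodic contact forms are in \cite{GMM} and \cite{CT}.

These results do not say which periods occur, whether the solutions of \cite{Af1} and \cite{Af2} belong to one family, or whether there are further cylindrical solutions, for instance non periodic ones. The difficulty is that cylindrical symmetry leaves a partial differential equation in two variables. We prove the following theorem, in which $\ci P(u)$ is the Pohozaev invariant defined in \eqref{Poh}.

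\begin{theorem}\label{Main}
Let $n\ge1$. There exist numbers $E_*<0$ and $T_*$, with
$$\exp\frac{2\pi}{\sqrt{3n+5}}<T_*<\exp\frac{2\pi}{\sqrt{2n}},$$
and singular cylindrical solutions $u_E$, $E\in[E_*,0)$, with $\ci P(u_E)=E$, such that the following hold.
\begin{enumerate}
\item[(i)] Every singular cylindrical solution is a rescaling of exactly one $u_E$.
\item[(ii)] The solution $u_{E_*}$ is homogeneous. For $E>E_*$ the solution $u_E$ has a smallest period $T(E)>\exp(2\pi/\sqrt{3n+5})$. The function $T(E)$ is continuous, it tends to $T_*$ as $E\to E_*$, and it tends to infinity as $E\to0$.
\item[(iii)] For every $T>T_*$ there is a cylindrical solution whose smallest period is $T$. Up to rescaling there are finitely many, and there is exactly one if $T$ is large.
\end{enumerate}
\end{theorem}

Thus the main theorem of \cite{Af1} holds with the explicit threshold $\exp(2\pi/\sqrt{Q-2})$, and in the cylindrical class the logarithm of this threshold is optimal within a factor $\sqrt{(3n+5)/(2n)}\le2$. The solutions of \cite{Af1} and the homogeneous solution of \cite{Af2} lie at the two ends of one curve. Two questions are not settled here: whether every singular solution is cylindrical, and whether $T(E)$ is monotone on the whole interval.

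The closest results in method concern a different problem, the boundary Yamabe equation on a Euclidean half-space, whose singular solutions were classified by Jin, Liao and Xiong \cite{JLX} and by Bogo \cite{Bo}. Our proof has the same general scheme: a sharp gradient bound, the determination of a solution by two scalar data, reflection, and continuation. In those papers the nonlinearity enters the linear theory through a single boundary coefficient. Here it gives a singular potential of size $n^2$ on the whole cross section, while the spectral gap has size $n$. We therefore need sharp bounds on the angular shape of the solutions, and a different linear estimate.

In Section \ref{Prel} we rewrite the equation on a cylinder. In Section \ref{Est} we prove the pointwise bounds. In Section \ref{Lin} we show that the difference of two solutions is determined by two numbers. In Section \ref{Fam} we deduce periodicity and construct the family, and in the last section we prove Theorem \ref{Main}.

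\section{Preliminaries and notation}\label{Prel}

We use the conventions of \cite{Af1}. Thus $\H^n=\C^n\times\R$, with $z_j=x_j+iy_j$, and
$$\D_{\H^n}=\sum_j(\de_{x_j}+2y_j\de_t)^2+(\de_{y_j}-2x_j\de_t)^2,$$
$\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$, $|(z,t)|=(|z|^4+t^2)^{1/4}$. The bubbles are the left translates of the rescalings of
$$\omega(z,t)=(2n)^n\left(t^2+(1+|z|^2)^2\right)^{-n/2}.$$
The Harnack inequality \cite{CGL} and the subelliptic estimates \cite{FS} give the following standard facts.
\begin{itemize}
\item[(R)] A locally bounded positive distributional solution of \eqref{Eq} is smooth. If $u\le C$ on an open set, then on each compact subset all derivatives of $\log u$ of positive order are bounded in terms of $C$. A solution which is bounded near the origin is not singular.
\end{itemize}

\subsection{Cylindrical solutions}

Write a cylindrical solution as $u=(2n)^nU(t,\rho)$ with $\rho=|z|^2$. By Whitney's theorem on even functions, $U$ is smooth on $\{\rho\ge0\}\setminus\{0\}$, and its derivatives are locally controlled by those of $u$. The equation becomes
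$$\rho(U_{tt}+U_{\rho\rho})+nU_\rho+n^2U^p=0 .$$
We use it in three forms.

First, let $\zeta=(t,\xi)\in\R\times\R^{n+1}$ and $\rho=|\xi|$. Then $U$ is a locally Lipschitz weak solution of
\begin{equation}\label{Eucl}
-\D U=n^2|\xi|^{-1}U^p\qquad\text{in }\R^{n+2}\setminus\{0\}.
\end{equation}
This equation is preserved by the Kelvin transforms centered at the points $c=(c,0)$ of the $t$ axis,
$$U_{c,\lambda}(\zeta)=\left(\frac{\lambda}{|\zeta-c|}\right)^nU(\zeta^*),\qquad \zeta^*=c+\lambda^2\frac{\zeta-c}{|\zeta-c|^2}.$$

Second, let $(t,\rho)=e^s(\cos\theta,\sin\theta)$ and $\s=\sin\theta$. The \emph{profile} of $u$ is $v=e^{ns/2}U$. It is smooth on $\R\times[0,\pi]$, and solves
\begin{equation}\label{Cyl}
v_{ss}=Av-\frac{n^2}{\s}v^p,\qquad A=-\de_\theta^2-n\cot\theta\,\de_\theta+\frac{n^2}{4}.
\end{equation}
Here $A$ is the operator $-\D_{\Sp^{n+1}}+n^2/4$ acting on functions of the polar angle. It is symmetric for
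$$\ip fg=\int_0^\pi fg\,\s^nd\theta ,$$
and $\N\cdot$ denotes the corresponding norm. Rescalings of $u$ are translations in $s$, and a period $T$ of $u$ is a period $L=2\log T$ of $v$. If $v$ is a profile, so is $v(-s,\theta)$. Multiplying \eqref{Cyl} by $v_s$ shows that
\begin{equation}\label{Poh}
\ci P(u)=\ci P(v)=\frac12\N{v_s}^2-\frac12\ip{Av}v+\frac{n^2}{p+1}\int_0^\pi v^{p+1}\s^{n-1}d\theta
\end{equation}
does not depend on $s$. The profile of $\omega$ is $v_\omega=(2\cosh s+2\s)^{-n/2}$, and $\ci P(v_\omega)=0$.

Third, as in \cite{Be}, let $g=\rho^{-2}(dt^2+d\rho^2)=\s^{-2}(ds^2+d\theta^2)$ be the hyperbolic metric. Then $V=\rho^{n/2}U=\s^{n/2}v$ solves
\begin{equation}\label{Hyp}
-\D_gV+\frac{n(n-2)}4V=n^2V^p .
\end{equation}

On functions of $(t,\rho)$, the weak formulations of \eqref{Eq} and \eqref{Eucl} coincide. Hence a continuous positive weak solution $v(s,\theta)$ of \eqref{Cyl} on $\R\times\Sp^{n+1}$ is a profile. For the same reason, weak solutions $w(s,\theta)$ of $w_{ss}=Aw-fw/\s$, with $f$ smooth on $\R\times[0,\pi]$, are smooth there, and their derivatives are locally controlled by their $L^2$ norm.

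A smooth function on $[0,\pi]$ is called \emph{symmetric} if it is invariant under $\theta\mapsto\pi-\theta$. It is then a smooth function of $\s\in[0,1]$, and on such functions
$$\de_\theta^2+n\cot\theta\,\de_\theta=(1-\s^2)\de_\s^2+\left(\frac n\s-(n+1)\s\right)\de_\s .$$

\section{Estimates for singular solutions}\label{Est}

\subsection{Symmetry and rough bounds}

We begin with the method of moving spheres \cite{LZ}, combined with a maximum principle for sets of small measure in the manner of \cite{BN}.

\begin{lemma}\label{Spheres}
Let $u$ be a cylindrical solution which is not a bubble. Then $U$ is even in $t$ and nonincreasing in $|t|$, and $V_\theta\ge0$ for $0<\theta<\pi/2$. If $u$ is not singular, then $U$ does not depend on $t$.
\end{lemma}

\begin{proof}
Fix $c\ne0$. Let $\lambda_0=|c|$ if $u$ is singular, and $\lambda_0=\infty$ otherwise. For $\lambda<\lambda_0$ the function $U$ is bounded on the Euclidean ball $B_\lambda(c)$, and $U_{c,\lambda}$ is defined there except at one or two points. We claim that
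$$\Sigma_\lambda=\{\zeta\in B_\lambda(c): U>U_{c,\lambda}\}$$
is empty.

Let $\lambda\le\lambda_1<\lambda_0$. The function $w=(U-U_{c,\lambda})^+$ is bounded in the ball and vanishes on its boundary. Test the difference of the two equations with $\chi^2w$, where $\chi$ cuts off the exceptional points. This gives
$$\int|\nabla(\chi w)|^2\le C\int|\xi|^{-1}w^2+\int|\nabla\chi|^2w^2,$$
with $C$ depending on $\lambda_1$. Points have zero capacity, so the inequalities of Sobolev and H\"older give
$$\N w_{L^{2(n+2)/n}}^2\le C\,\N{|\xi|^{-1}}_{L^{(n+2)/2}(\Sigma_\lambda)}\N w_{L^{2(n+2)/n}}^2 .$$
Since $(n+2)/2<n+1$, the function $|\xi|^{-1}$ is locally in $L^{(n+2)/2}$. Hence there is $\delta>0$ such that, for $\lambda\le\lambda_1$, the inequality $|\Sigma_\lambda|<\delta$ forces $\Sigma_\lambda=\emptyset$. In particular the claim holds for small $\lambda$.

Suppose that it holds up to some $\bar\lambda<\lambda_0$. Then $U_{c,\bar\lambda}-U$ is nonnegative and superharmonic in the punctured ball. If it vanished identically, $U$ would be bounded and $O(|\zeta|^{-n})$ at infinity, and $u$ would be a bubble by (R) and \cite{JL}. So it is positive. Then $|\Sigma_\lambda|\to0$ as $\lambda\downarrow\bar\lambda$, and the claim holds beyond $\bar\lambda$. This proves the claim.

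Take $\lambda=c-t_0$ with $t_0>0$, and let $c\to+\infty$. We get $U(t,\rho)\le U(2t_0-t,\rho)$ for $t>t_0$. Together with the analogous inequality for $c\to-\infty$, this gives evenness and monotonicity. If $\lambda_0=\infty$, every $t_0\in\R$ is allowed in both inequalities, so $U$ does not depend on $t$.

Finally, the claim says that $V(\zeta)\le V(\zeta^*)$ in $B_\lambda(c)$, so the outer normal derivative of $V$ on the sphere is nonnegative. For $\theta<\pi/2$ choose $c=e^s/\cos\theta$ and $\lambda=e^s\tan\theta<c$. This sphere passes through the point $(s,\theta)$, and its outer normal there has the direction of $\de_\theta$.
\end{proof}

\begin{lemma}\label{Rough}
A cylindrical solution is either a bubble or singular. In the second case $0<\inf v\le\sup v<\infty$, and all derivatives of $v$ are bounded.
\end{lemma}

\begin{proof}
We use the usual selection of points (see \cite{PQS}). If $M$ is a positive, continuous and unbounded function on a complete metric space, there are points $P_j$ with $M_j=M(P_j)\ge j^2$ and $M\le2M_j$ within distance $j/M_j$ of $P_j$.

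\emph{Step 1: $V$ is bounded for every cylindrical solution.} Otherwise select points for $M=V^{1/n}$ on the hyperbolic plane, and rescale \eqref{Hyp} around them. The limit is a positive solution of $-\D W=n^2W^p$ on $\R^2$. This is impossible, because positive superharmonic functions on $\R^2$ are constant.

\emph{Step 2: the alternative.} By Lemma \ref{Spheres} it is enough to exclude solutions independent of $t$. For such a solution, in the variable $\tau=\log\rho$,
$$V''-V'-\frac{n(n-2)}4V+n^2V^p=0 .$$
By Step 1, $V$ is bounded, and hence so are $V'$ and $V''$. The energy
$$\frac12V'^2-\frac{n(n-2)}8V^2+\frac{n^2}{p+1}V^{p+1}$$
vanishes at $-\infty$ and has derivative $V'^2$. So it has a finite positive limit at $+\infty$, and $V'\in L^2$. A sequence of translates of $V$ then converges to a constant solution of positive energy. But a constant solution has energy $n^2(\frac1{p+1}-\frac12)V^{p+1}\le0$.

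\emph{Step 3: the upper bound.} Let $u$ be singular and suppose that $v$ is unbounded. Select points $(s_j,\theta_j)$ for $M=v^{2/n}$ on $\R\times[0,\pi]$, with $\theta_j\le\pi/2$ by symmetry. By Step 1, $M_j\sin\theta_j$ is bounded. Let $U_j$ correspond to the profile $v(s_j+\cdot)$, and consider
$$M_j^{-n/2}U_j\left(\cos\theta_j+t/M_j,\ \rho/M_j\right).$$
These functions equal $1$ at $(0,M_j\sin\theta_j)$. On each compact set they are, for large $j$, uniformly bounded and nonincreasing in $t$. By (R) a subsequence converges to a positive cylindrical solution on all of $\H^n$ which is monotone in $t$. This contradicts Step 2. So $v$ is bounded, and by (R) the derivatives of $\log v$ are bounded.

\emph{Step 4: the lower bound.} We argue as in the Euclidean case \cite{KMPS}. The mean $\bar v(s)$ of $v$ on $\Sp^{n+1}$ is comparable to $v$, and so
$$\bar v''=\left(n^2/4+O(\bar v^{2/n})\right)\bar v .$$
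If $\bar v\to0$ at $-\infty$, comparison gives exponential decay. The error in the coefficient is then integrable, so $\bar v=O(e^{ns/2})$. Thus $u$ is bounded near the origin, which is false. If $\bar v\to0$ at $+\infty$, the same argument and Step 2 show that $v(-s,\theta)$ is the profile of a bubble. Then $\bar v\to0$ at $-\infty$ too, which we have excluded.

Therefore, if $\inf v=0$, there are local minima $s_j$ of $\bar v$ with $\bar v(s_j)\to0$. Evaluating \eqref{Poh} at $s_j$ gives $\ci P(v)=0$. A subsequence of $v(s_j+\cdot)/\bar v(s_j)$ converges smoothly to a positive solution of $w_{ss}=Aw$. The positive harmonic functions on $\R^{n+2}\setminus\{0\}$ are combinations of $1$ and $|\zeta|^{-n}$, so $w=\cosh(ns/2)$. Hence $\ci P(v)/\bar v(s_j)^2\to-\frac{n^2}8\N1^2$, a contradiction.
\end{proof}

\subsection{Sharp bounds}

Let $\ci K$ be the set consisting of $0$ and of all symmetric profiles. By the two lemmas, its elements are $0$, the translates of $v_\omega$, and the profiles of all singular cylindrical solutions. For a function $f(s,\theta)$ we write $f^\circ(s)=f(s,\pi/2)$.

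\begin{prop}\label{Sharp}
Every $v\in\ci K$ satisfies
\begin{gather}
4(v^\circ)^{2/n}\le1,\qquad |\de_sv^\circ|\le\frac n2v^\circ\sqrt{1-4(v^\circ)^{2/n}},\label{Grad}\\
v^\circ\le v\le\left(\frac2{1+\s}\right)^{n/2}v^\circ.\label{Shape}
\end{gather}
In particular $v\le v_\omega(0,\cdot)$, and $\ci K$ is compact in $C^\infty_{\rm loc}(\R\times[0,\pi])$.
\end{prop}

\begin{proof}
The last sentence follows from the inequalities and (R). The inequalities are immediate for $0$ and $v_\omega$, so let $v$ be the profile of a singular solution. Set
$$h=v^{-2/n},\qquad \varphi=V^{-2/n}=\frac h\s,\qquad m=\frac{n+2}2 .$$
By Lemma \ref{Rough}, the functions $h$ and $1/h$ are bounded, and so are all derivatives of $h$.

\emph{Step 1: a gradient bound of Modica type} (compare \cite{Mo} and \cite{JLX}). In this step all operators refer to the metric $g$. Define
$$N=\frac{|\nabla\varphi|^2}\varphi-\varphi+4,\qquad R=\varphi^{-n/2}N,\qquad S=\nabla^2\varphi-\frac12(\D\varphi)g .$$
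Equation \eqref{Hyp} reads $\D\varphi=2\varphi-4+mN$. Differentiating $\varphi N$ gives $\varphi\nabla N-\frac n2N\nabla\varphi=2S\nabla\varphi$. Using also that $g$ has curvature $-1$, we find
$$\nabla R=2\varphi^{-m}S\nabla\varphi,\qquad \operatorname{div}S=\frac12\nabla\D\varphi-\nabla\varphi=\frac m2\nabla N .$$
Take the divergence of the first identity, and insert $\nabla N=\varphi^{n/2}\nabla R+\frac n2N\nabla\varphi/\varphi$. The terms in $\nabla R$ cancel, and we obtain
$$\D R=2\varphi^{-m}|S|^2+\frac{n(n+2)}4\frac{|\nabla\varphi|^2}{\varphi^2}R .$$
By conformal invariance, $R^+$ is subharmonic on the flat strip $\R\times(0,\pi)$. Moreover
$$\frac n2\frac N\varphi=\D\log\varphi-1=\s^2(\de_s^2+\de_\theta^2)\log h,$$
so $|R|\le C\s^{1+n/2}$. Thus $R^+$ is bounded and vanishes on the boundary of the strip. By the Phragm\'en--Lindel\"of principle $R^+=0$, that is, $N\le0$. At $\theta=\pi/2$ this says $h_s^2\le h^2-4h$, which is \eqref{Grad}.

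\emph{Step 2: the equation for $b=h_\s$.} We now work in the variables $(s,\s)\in\R\times[0,1]$, and write $|Dh|^2=h_s^2+(1-\s^2)b^2$. Equation \eqref{Cyl} becomes
$$h_{ss}+(1-\s^2)h_{\s\s}+\left(\frac n\s-(n+1)\s\right)h_\s-m\frac{|Dh|^2}h+\frac n2h-\frac{2n}\s=0 .$$
In particular $b=2$ at $\s=0$. Differentiating in $\s$ gives
\begin{equation}\label{Eqb}
\ci Lb=\frac{n(b-2)}{\s^2}+mbJ,\qquad J=1-\frac{2\s b}h-\frac{|Dh|^2}{h^2},
\end{equation}
where
$$\ci L=\de_s^2+(1-\s^2)\de_\s^2+\left(\frac n\s-(n+3)\s\right)\de_\s-\frac{n+2}h\left(h_s\de_s+(1-\s^2)b\,\de_\s\right).$$
Expanding the definition of $N$ gives $N/\varphi=-\s^2J-2\s(b-2)/h$. By Step 1,
\begin{equation}\label{EqJ}
J\ge\frac{2(2-b)}{\s h}.
\end{equation}
Let $\ci L'=\ci L+2\s^{-1}(1-\s^2)\de_\s$. At a maximum point in $\R\times(0,1]$ of a smooth function $f$ we have $\ci Lf\le0$ and $\ci L'f\le0$. This includes the case $\s=1$: there the coefficient of $\de_\s^2$ is $0$, that of $\de_\s$ is $-3$, and $f_\s\ge0$.

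\emph{Step 3: $b\ge0$.} Where $b<0$, \eqref{Eqb} and \eqref{EqJ} give $\ci Lb\le-2n$. If $b$ is somewhere negative, then for small $\e>0$ the function $b+\e\sqrt{1+s^2}$ has a negative minimum, at a point with $\s>0$. There $\ci Lb\ge-C\e$, a contradiction.

\emph{Step 4: $b\le2$.} The function $Y=(b-2)/\s$ is smooth and bounded. Since $V_\theta\ge0$, the quotient $h/\s$ is nonincreasing in $\s$, that is, $\s b/h\le1$. Where $Y>0$, \eqref{Eqb} and \eqref{EqJ} give
$$\s\ci L'Y+Y\ci L\s=\ci Lb\ge Y\left(\frac n\s-\frac{(n+2)b}h\right).$$
Since $\ci L\s=n/\s-(n+3)\s-(n+2)(1-\s^2)b/h$, it follows that
$$\ci L'Y\ge\left(n+3-(n+2)\frac{\s b}h\right)Y\ge Y\qquad\text{where }Y>0 .$$
The positive function $f=\sqrt{1+s^2}-\log\s$ satisfies $\ci L'f\le-(n+1)\s^{-2}+C\s^{-1}\le C'$. If $\sup Y>0$, then for small $\e$ the function $Y-\e f$ has a maximum in $\R\times(0,1]$, at which $Y\ge\frac12\sup Y$. At that point $Y\le\ci L'Y\le C'\e$, a contradiction.

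Since $0\le b\le2$ and $h^\circ\ge4$, we conclude that
$$h^\circ\ge h\ge h^\circ-2(1-\s)\ge\frac{1+\s}2h^\circ,$$
which is \eqref{Shape}.
\end{proof}

\section{Non degeneracy of the linearized equation}\label{Lin}

From now on all functions are symmetric. Let $\kappa=n(n+2)/4$. We study the equation
\begin{equation}\label{LinEq}
w_{ss}=H(s)w,\qquad H(s)=A-\frac{\kappa\,q(s,\s)}\s .
\end{equation}
We call a smooth coefficient $q$ \emph{admissible} if
$$0\le q^\circ\le1,\qquad(\de_sq^\circ)^2\le1-q^\circ,\qquad q^\circ\le q\le\frac{2q^\circ}{1+\s}.$$
A solution $w$ is \emph{tempered} if $\N{w(s)}+\N{w_s(s)}$ grows at most polynomially.

\begin{lemma}\label{Secant}
If $v_0,v_1\in\ci K$, then $v_1-v_0$ is a tempered solution of \eqref{LinEq} for an admissible $q$. The linearization of \eqref{Cyl} at $v\in\ci K$ is \eqref{LinEq} with the admissible coefficient $q=4v^{2/n}$.
\end{lemma}

\begin{proof}
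We use the concavity argument of \cite[Section 2]{JLX}. Let $v_\tau=(1-\tau)v_0+\tau v_1$ and $q_\tau=4v_\tau^{2/n}$. The equation holds with $q=\int_0^1q_\tau\,d\tau$. The inequalities \eqref{Shape} are linear, so they hold for $v_\tau$. The function $x\sqrt{1-4x^{2/n}}$ is concave, because its derivative
$$\left(1+\tfrac1n\right)(1-4x^{2/n})^{1/2}-\tfrac1n(1-4x^{2/n})^{-1/2}$$
is decreasing. So \eqref{Grad} also holds for $v_\tau$, and it gives $|\de_sq_\tau^\circ|\le\sqrt{1-q_\tau^\circ}$. Now integrate in $\tau$ and use Jensen's inequality. The second statement is the case $v_0=v_1$.
\end{proof}

We will split $w$ along the fixed function
$$\psi(\s)=c_n(1+\s)^{-\frac{2n+1}4}e^{-3\s/4},$$
where $c_n>0$ is such that $\N\psi=1$. It is chosen to be close to the ground state for the largest admissible potential. Indeed, let
$$H_0=A-\frac{2\kappa}{\s(1+\s)}+\frac{3n+5}4-r(\s),\qquad r(\s)=\frac{3\s^2(1+3\s)}{16(1+\s)}\in\left[0,\frac38\right].$$
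Substituting $\psi'/\psi=-\frac{2n+4+3\s}{4(1+\s)}$ one finds $H_0\psi=0$. Hence $H_0(\psi f)=\psi\,\ci Af$, where
$$\ci Af=-(1-\s^2)f''-\left[n\left(\frac1\s-1\right)-d(\s)\right]f',\qquad d(\s)=2+\frac\s2-\frac{3\s^2}2 .$$
Let $d\mu=\varpi(\s)d\s$ be the probability measure on $(0,1)$ induced by $\psi^2\s^nd\theta$. Then $\ci Af=-\varpi^{-1}(\varpi(1-\s^2)f')'$, and $\varpi(1-\s^2)$ vanishes at both endpoints.

\begin{lemma}\label{Gap}
If $\ip\eta\psi=0$, then $\ip{H_0\eta}\eta\ge(n+\frac72)\N\eta^2$.
\end{lemma}

\begin{proof}
We use the test function method of \cite{Ch}. Let $F=\ci A((\s-1)e^\s)$. Explicitly,
$$F=-e^\s\left((n+1)(1-\s)-\tfrac32\s^2+\tfrac12\s^3\right),\qquad F'=\left(n+4-\tfrac12\s^2\right)\s e^\s .$$
Moreover $\int F\,d\mu=0$ and $\int_\s^1F\,d\mu=\varpi(1-\s^2)\s e^\s$. The function $f=\eta/\psi$ has mean zero for $\mu$. By the Cauchy--Schwarz inequality and Fubini's theorem,
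\begin{align*}
\N\eta^2&=\iint_{x<y}(f(y)-f(x))^2\,d\mu\,d\mu
\le\iint_{x<y}(F(y)-F(x))\int_x^y\frac{f'^2}{F'}\,d\s\,d\mu\,d\mu\\
&=\int_0^1\frac{f'^2}{F'}\left(\int_\s^1F\,d\mu\right)d\s
=\int\frac{(1-\s^2)f'^2}{n+4-\s^2/2}\,d\mu\le\frac{\ip{H_0\eta}\eta}{n+7/2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{Split}
Let $q$ be admissible, and set $\gamma=1-q^\circ$ and $\Lambda=\kappa\gamma-\frac{3n+5}4$. Then $H=H_0+\Lambda+W$, where the function $W$ satisfies
$$W\ge r\ge0,\qquad M:=\ip{W\psi}\psi\le\frac{15n}{16}+3 .$$
\end{lemma}

\begin{proof}
We have
$$W=r+\kappa\left(\frac2{\s(1+\s)}-\frac q\s-\gamma\right).$$
By the upper bound on $q$, the bracket is at least $\gamma(\frac2{\s(1+\s)}-1)\ge0$. By the lower bound, it is at most $\frac2{\s(1+\s)}-1\le2(\frac1\s-1)$. Hence
$$M\le\frac38+\frac{n+2}2\,nI,\qquad I=\int\left(\frac1\s-1\right)d\mu .$$
From $\int\ci A\s\,d\mu=0$ we get $nI=\int d(\s)\,d\mu\le\max d=\frac{49}{24}$. This is enough for $n=1,2$. If $n\ge3$ then $I<1$, and Jensen's inequality gives $\int\s\,d\mu\ge(1+I)^{-1}\ge\frac12$. Since $d$ is concave, and decreasing on $[\frac12,1]$, we get $nI\le d(\frac12)=\frac{15}8$. Hence $M\le\frac{15n}{16}+\frac94$.
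\end{proof}

The next result is a cone condition, of the kind used to construct invariant manifolds for elliptic equations in strips \cite{Mi}. Primes now denote derivatives in $s$.

\begin{prop}\label{Cone}
Let $q$ be admissible and let $w\not\equiv0$ be a tempered solution of \eqref{LinEq}. Set
$$a=\ip w\psi,\qquad\eta=w-a\psi,\qquad k=\sqrt{\kappa\gamma+\frac{n+8}4}.$$
Then, for every $s$,
\begin{equation}\label{ConeEq}
|\ip\eta{\eta'}|<\frac{a'^2+k^2a^2}{2k}.
\end{equation}
In particular $a$ and $a'$ have no common zero.
\end{prop}

\begin{proof}
Let $c=\ip{W\psi}\eta$. Projecting the equation gives
$$a''=(\Lambda+M)a+c,\qquad\ip\eta{\eta''}=\ip{(H_0+\Lambda+W)\eta}\eta+ac .$$
Define $x,y$ by $a=x+y$ and $a'=k(x-y)$, and let $G$ be the right hand side of \eqref{ConeEq}. Then
$$2kG=2k^2(x^2+y^2),\qquad G'=(\Lambda+M+k^2)(x^2-y^2)+c(x-y)+2k'xy .$$
We have $k^2-\Lambda=n+\frac{13}4$ and $3k^2+\Lambda=4\kappa\gamma+\frac{19}4$. Therefore $\Phi=\ip\eta{\eta'}-G$ satisfies
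\begin{align*}
\Phi'-2k\Phi={}&\N{\eta'-k\eta}^2+\left[\ip{H_0\eta}\eta-\left(n+\tfrac{13}4\right)\N\eta^2\right]+\ip{W(\eta+y\psi)}{\eta+y\psi}\\
&+\left(n+\tfrac{13}4-M\right)x^2-2k'xy+\left(4\kappa\gamma+\tfrac{19}4\right)y^2 .
\end{align*}
By Lemmas \ref{Gap} and \ref{Split}, the first line is at least $\frac14\N\eta^2$. The second line is a positive definite form in $(x,y)$. Indeed $n+\frac{13}4-M>\frac n{16}$, and by admissibility
$$k'^2=\frac{\kappa^2\gamma'^2}{4k^2}\le\frac{\kappa^2\gamma}{n+8}\le\frac n{16}\cdot4\kappa\gamma .$$
So $\Phi'-2k\Phi\ge0$, with equality at $s$ only if $w(s)=w'(s)=0$.

The function $\Phi\exp(-2\int_0^sk)$ is thus nondecreasing. It tends to zero at $+\infty$, because $k$ is bounded, $k\ge\frac32$, and $w$ is tempered. Hence $\Phi\le0$, and $\Phi(s_0)=0$ implies $w=0$ on $[s_0,\infty)$.

Admissibility is invariant under $s\mapsto-s$. So we also have $\widetilde\Phi=-\ip\eta{\eta'}-G\le0$, and $\widetilde\Phi(s_0)=0$ implies $w=0$ on $(-\infty,s_0]$. If one of $\Phi$ and $\widetilde\Phi$ vanishes at $s_0$, then $w(s_0)=w'(s_0)=0$, so both vanish there and $w\equiv0$.
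\end{proof}

\begin{lemma}\label{Wronskian}
Let $w_1,w_2$ be nonzero tempered solutions of \eqref{LinEq} for the same admissible $q$, with $w_1$ even and $w_2$ odd in $s$. Then $\ip{w_1(0)}{w_2'(0)}$ is not zero, and it has the sign of $\ip{w_1(0)}\psi\ip{w_2'(0)}\psi$.
\end{lemma}

\begin{proof}
Write $w_i=a_i\psi+\eta_i$. By Proposition \ref{Cone} we may multiply by nonzero constants so that $a_1(0)=1$ and $a_2'(0)=k(0)$. Then \eqref{ConeEq} for $w_1+w_2$ gives $|\ip{\eta_1(0)}{\eta_2'(0)}|<k(0)$. Hence $\ip{w_1(0)}{w_2'(0)}=k(0)+\ip{\eta_1(0)}{\eta_2'(0)}>0$.
\end{proof}

\section{Construction of the family of periodic solutions}\label{Fam}

For $v\in\ci K$ let $a_v(s)=\ip{v(s)}\psi$, and consider the plane curve $\Gamma_v=(a_v,a_v')$. By Lemma \ref{Secant} and Proposition \ref{Cone},
\begin{equation}\label{Inj}
\Gamma_{v_1}(s_1)=\Gamma_{v_2}(s_2)\quad\Longrightarrow\quad v_1(s_1+\cdot)=v_2(s_2+\cdot).
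\end{equation}

\subsection{The homogeneous solution}

By \cite[Theorem 1.1]{Af2} there is a cylindrical solution which is homogeneous of degree $-n$. Its profile $v_*$ does not depend on $s$, and it belongs to $\ci K$. Let $\alpha_*=\ip{v_*}\psi$, and let $H_*$ be the operator in \eqref{LinEq} with $q=4v_*^{2/n}$.

\begin{lemma}\label{Hom}
The function $v_*$ is the only profile independent of $s$. The first eigenvalue of $H_*$ is $-\nu_*^2$, where $\nu_*>0$ and
$$\frac n2<\nu_*^2<\frac{3n+5}4 .$$
All its other eigenvalues on symmetric functions are positive.
\end{lemma}

\begin{proof}
Let $q$ be admissible and independent of $s$. The form $\ip{f/\s}f$ is compact on $H^1(\Sp^{n+1})$. So $H$ has discrete spectrum, and its first eigenvalue is simple, with a positive eigenfunction. By Lemmas \ref{Gap} and \ref{Split} this eigenvalue is greater than $-\frac{3n+5}4$, and the form of $H$ is at least $\frac{n+9}4\N\cdot^2$ on the orthogonal complement of $\psi$. So all the other eigenvalues are positive.

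If $v\ne v_*$ is another profile independent of $s$, then $v-v_*$ lies in the kernel of such an operator. It must be a first eigenfunction, so it has constant sign. This contradicts
$$0=\ip{Av}{v_*}-\ip v{Av_*}=n^2\int_0^\pi vv_*\left(v^{2/n}-v_*^{2/n}\right)\s^{n-1}d\theta .$$
Finally, $v_*$ is not constant in $\theta$, so $\ip{H_*v_*}{v_*}=-\frac2n\ip{Av_*}{v_*}<-\frac n2\N{v_*}^2$.
\end{proof}

Fix $\ell$ with $\frac{n+2}2<\ell<n+1$. On the manifold $(\R/2\pi\Z)\times\Sp^{n+1}$, let $\ci X$ and $\ci Y$ be the subspaces of $W^{2,\ell}$ and $L^\ell$ formed by the functions of $(\tau,\s)$ which are even in $\tau$. Since $\ci X$ embeds compactly in $C^0$ and $1/\s\in L^\ell$, the map
$$\ci F(f,\nu)=-\nu^2f_{\tau\tau}+Af-\frac{n^2}\s f^p$$
is real analytic from $\{f\in\ci X:f>0\}\times(0,\infty)$ to $\ci Y$, and $\de_f\ci F$ is Fredholm of index zero. We have $\ci F(f,\nu)=0$ exactly when $f(\nu s,\s)$ is a profile.

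Let $\psi_*>0$ be the first eigenfunction of $H_*$. By Lemma \ref{Hom} and Fourier expansion in $\tau$, the kernel of $\de_f\ci F(v_*,\nu_*)$ is spanned by $\psi_*\cos\tau$. By symmetry, the range consists of the functions orthogonal to it. In particular
$$\de_\nu\de_f\ci F(v_*,\nu_*)[\psi_*\cos\tau]=2\nu_*\psi_*\cos\tau$$
is not in the range. These are the hypotheses of the theorem on bifurcation from a simple eigenvalue \cite{CR}. It gives a continuous curve of zeros of $\ci F$,
\begin{equation}\label{Branch}
f_\e=v_*+\e\psi_*\cos\tau+o(\e)\ \text{ in }\ci X,\qquad\nu_\e\to\nu_*\qquad(\e\to0).
\end{equation}
The map $f\mapsto\ip f\psi$ is continuous from $\ci X$ to $C^1(\R/2\pi\Z)$. So the corresponding plane curves are
\begin{equation}\label{Loops}
(\alpha_*,0)+\e\ip{\psi_*}\psi(\cos\tau,-\nu_*\sin\tau)+o(\e).
\end{equation}
For small $\e\ne0$ they wind once around $(\alpha_*,0)$, and they shrink to this point as $\e\to0$.

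\subsection{Periodicity and continuation}

\begin{prop}\label{Periodic}
Let $v\ne v_*$ be the profile of a singular cylindrical solution. Then $v$ is periodic, and it is even about each critical point of $a_v$. In a smallest period $a_v$ has exactly two critical points, a nondegenerate maximum and a nondegenerate minimum.
\end{prop}

\begin{proof}
If $a_v'(s_0)=0$, then \eqref{Inj}, applied to $v$ and $v(2s_0-\cdot)$, shows that $v$ is even about $s_0$. Hence $v$ is periodic as soon as $a_v$ has two critical points.

Suppose that it has at most one. Then $a_v$ has a limit at $+\infty$, which is positive by Lemma \ref{Rough}. If $\tilde v$ is a limit of translates $v(s_j+\cdot)$ with $s_j\to+\infty$, then $a_{\tilde v}$ is a positive constant. By \eqref{Inj} $\tilde v$ does not depend on $s$, so $\tilde v=v_*$. By compactness, $\Gamma_v(s)\to(\alpha_*,0)$ as $s\to+\infty$. On the other hand $\Gamma_v(0)\ne(\alpha_*,0)$, again by \eqref{Inj}. So $\Gamma_v$ meets one of the loops \eqref{Loops}. Then $v$ is periodic by \eqref{Inj}, and $a_v$ has infinitely many critical points, a contradiction.

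The function $v_s$ is a nonzero tempered solution of the linearized equation. By Proposition \ref{Cone}, $a_v'$ and $a_v''$ have no common zero. Reflecting about two consecutive critical points gives the last statement.
\end{proof}

Let $\alpha_\omega=\ip{v_\omega(0)}\psi$ and
$$\ci I=\{a_v(0):v\in\ci K,\ v\text{ even in }s\}.$$
By Proposition \ref{Sharp} this is a compact subset of $[0,\alpha_\omega]$. By \eqref{Inj}, each $\alpha\in\ci I$ comes from exactly one even $v^\alpha\in\ci K$. In particular $0<\alpha_*<\alpha_\omega$. By compactness, $\alpha\mapsto v^\alpha$ is continuous into $C^\infty_{\rm loc}$.

If $\alpha\ne0,\alpha_*,\alpha_\omega$, Proposition \ref{Periodic} applies to $v^\alpha$. Its smallest period $L(\alpha)$ is twice the first positive zero of $a'_{v^\alpha}$. Since the zeros are simple, $L$ is continuous.

\begin{prop}\label{Family}
We have $\ci I=[0,\alpha_\omega]$. Every profile $v\ne v_*$ of a singular cylindrical solution is a translate of $v^\alpha$ for exactly one $\alpha\in(\alpha_*,\alpha_\omega)$. On this interval $a_{v^\alpha}''(0)<0$, the function $L$ is real analytic, and $\de_\alpha v^\alpha$ exists in $C^\infty_{\rm loc}$. The function $\de_\alpha v^\alpha$ is an even tempered solution of the linearized equation, and it has period $L(\alpha)$ if $L'(\alpha)=0$.
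\end{prop}

\begin{proof}
Let $\alpha\in\ci I\setminus\{0,\alpha_*,\alpha_\omega\}$, and write $v^\alpha(s)=f(\nu s)$ with $\nu=2\pi/L(\alpha)$ and $f\in\ci X$. The differential of the map
$$(f,\nu)\longmapsto\left(\ci F(f,\nu),\ip{f(0)}\psi\right)\in\ci Y\times\R$$
is Fredholm of index zero. If $(\dot f,\dot\nu)$ lies in its kernel, then
\begin{equation}\label{Jacobi}
w(s)=\dot f(\nu s)+\dot\nu\,s\,f_\tau(\nu s)
\end{equation}
solves the linearized equation at $v^\alpha$. So it is smooth, and by its form it is even and tempered. Since $\ip{w(0)}\psi=0$, Proposition \ref{Cone} gives $w=0$. As $\dot f$ is periodic and $f_\tau\not\equiv0$, we get $\dot\nu=0$ and $\dot f=0$.

By the inverse function theorem, $\ci I$ contains a neighborhood of $\alpha$, on which $(f,\nu)$ is an analytic function of $\alpha$. The integer $2\pi/(\nu L)$ is continuous in $\alpha$, so $L=2\pi/\nu$ is analytic. The difference quotients of $v^\alpha$ in $\alpha$ converge locally uniformly. They solve linear equations whose coefficients are bounded in $C^\infty_{\rm loc}$, so they converge smoothly. The limit $\de_\alpha v^\alpha$ has the form \eqref{Jacobi} with $\dot\nu=\nu'(\alpha)$, which gives the stated properties.

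Thus $\ci I$ is open and closed in each of $(0,\alpha_*)$ and $(\alpha_*,\alpha_\omega)$. It meets both intervals, by \eqref{Branch} with $\e<0$ and $\e>0$. So $\ci I=[0,\alpha_\omega]$.

On each of the two intervals $a''_{v^\alpha}(0)$ is continuous and does not vanish. Compare the critical values at $\tau=0$ and $\tau=\pi$ in \eqref{Loops}. This shows that $s=0$ is a minimum on the first interval and a maximum on the second. Given a profile $v\ne v_*$ as in the statement, translate a maximum point of $a_v$ to the origin. The result is $v^\alpha$ with $\alpha=\max a_v\in(\alpha_*,\alpha_\omega)$.
\end{proof}

\section{Proof of the main Theorem}

It remains to study the Pohozaev invariant and the period along the family.

\begin{lemma}\label{Mono}
The function $\alpha\mapsto\ci P(v^\alpha)$ is an increasing homeomorphism from $[\alpha_*,\alpha_\omega]$ onto $[\ci P(v_*),0]$.
\end{lemma}

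\begin{proof}
It is continuous, and $\ci P(v_\omega)=0$. For $\alpha$ in the open interval let $v=v^\alpha$ and $w=\de_\alpha v^\alpha$. Differentiating \eqref{Poh} at $s=0$, where $v_s=0$, gives
$$\frac d{d\alpha}\ci P(v^\alpha)=-\ip{w(0)}{v_{ss}(0)}.$$
We have $\ip{w(0)}\psi=1$ and $\ip{v_{ss}(0)}\psi<0$. By Lemma \ref{Wronskian}, applied to $w$ and $v_s$, the derivative is positive.
\end{proof}

\begin{lemma}\label{Period}
On $(\alpha_*,\alpha_\omega)$ we have $L>4\pi/\sqrt{3n+5}$. Moreover $L\to2\pi/\nu_*$ as $\alpha\to\alpha_*$, and $L\to\infty$ as $\alpha\to\alpha_\omega$. Finally, $L'>0$ near $\alpha_\omega$.
\end{lemma}

\begin{proof}
For each $\s$, the function $w=\de_sv^\alpha$ has mean zero over a period. By Wirtinger's inequality and Lemma \ref{Split},
$$0=\int_0^L\left(\N{w_s}^2+\ip{Hw}w\right)ds>\left(\frac{4\pi^2}{L^2}-\frac{3n+5}4\right)\int_0^L\N w^2ds .$$
This is the lower bound.

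For $\alpha$ close to $\alpha_*$, \eqref{Inj} shows that $v^\alpha$ is one of the solutions \eqref{Branch}. Its first Fourier coefficient in $\tau$ is not zero, so its smallest period is $2\pi/\nu_\e$. This gives the first limit. As $\alpha\to\alpha_\omega$ we have $v^\alpha\to v_\omega$, which is not periodic. This gives the second limit.

Suppose that $L'(\alpha_j)=0$ along a sequence $\alpha_j\to\alpha_\omega$. By Proposition \ref{Family}, the linearized equation at $v_j=v^{\alpha_j}$ has a nonzero even solution $w_j$ of period $L_j=L(\alpha_j)$. Normalize it so that $\max_s\N{w_j(s)}=1$, with the maximum attained at $s_j\in[0,L_j/2]$. At this point $(\N{w_j}^2)''\le0$, and hence $\ip{Hw_j}{w_j}\le0$.

Since $\ip{f/\s}f\le C\ip{Af}f$, this forces $\max_\s v_j(s_j,\s)\ge c>0$. By \eqref{Shape}, $a_{v_j}(s_j)\ge c'>0$. The functions $a_{v_j}$ decrease on $[0,L_j/2]$, and they converge locally to $a_{v_\omega}$, which vanishes at infinity. So the sequence $s_j$ is bounded.

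A subsequence of $w_j$ therefore converges to a nonzero even solution $w$ of the linearized equation at $v_\omega$, with $w$ and $w_s$ bounded. The Wronskian
$$\ip w{\de_s^2v_\omega}-\ip{w_s}{\de_sv_\omega}$$
is constant in $s$ and tends to zero at infinity. So $\ip{w(0)}{\de_s^2v_\omega(0)}=0$, contradicting Lemma \ref{Wronskian}. Thus $L'$ does not vanish near $\alpha_\omega$, and it is positive there because $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Set $E_*=\ci P(v_*)$ and $T_*=e^{\pi/\nu_*}$. Then $E_*<0$ by Lemma \ref{Mono}, and the bounds on $T_*$ follow from Lemma \ref{Hom}. For $E\in[E_*,0)$, let $\alpha\in[\alpha_*,\alpha_\omega)$ be the unique value with $\ci P(v^\alpha)=E$, and let $u_E$ be the solution with profile $v^\alpha$.

Statement (i) follows from Proposition \ref{Family}, since $\ci P$ is invariant under rescaling. Statement (ii) follows from Lemmas \ref{Mono} and \ref{Period}, since $T(E)=e^{L(\alpha)/2}$.

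To prove (iii), let $T>T_*$. Bubbles are not periodic, so by Lemma \ref{Rough} every periodic cylindrical solution is singular. Hence the cylindrical solutions of smallest period $T$ correspond, up to rescaling, to the points of
$$\{\alpha\in(\alpha_*,\alpha_\omega):L(\alpha)=2\log T\}.$$
By the two limits in Lemma \ref{Period}, this set is nonempty and compact. It is finite because $L$ is analytic and not constant. Finally, there is $\alpha_1<\alpha_\omega$ such that $L$ is strictly increasing on $[\alpha_1,\alpha_\omega)$, and $L$ is bounded on $(\alpha_*,\alpha_1]$. So the set has exactly one point when $T$ is large.
\end{proof}

\begin{thebibliography}{CLMR}

\bibitem[Af1]{Af1} C. Afeltra, \emph{Singular periodic solutions to a critical equation in the Heisenberg group}, Pacific J. Math. 305 (2020), 385--406.

\bibitem[Af2]{Af2} C. Afeltra, \emph{Singular solutions of the Yamabe problem in the Heisenberg group and their bifurcation}, Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2012.12706.

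\bibitem[Be]{Be} W. Beckner, \emph{On the Grushin operator and hyperbolic symmetry}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[BN]{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem[Bo]{Bo} F. G. Bogo, \emph{Global classification of the flat singular Escobar--Yamabe equation}, arXiv:2611.11400.

\bibitem[CGS]{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).

\bibitem[CT]{CT} J. S. Case, Y. Takeuchi, \emph{Non-homothetic complete periodic contact forms with constant Tanaka--Webster scalar curvature}, arXiv:2602.03241.

\bibitem[CLMR]{CLMR} G. Catino, Y. Y. Li, D. D. Monticelli, A. Roncoroni, \emph{A Liouville theorem in the Heisenberg group}, J. Eur. Math. Soc., to appear.

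\bibitem[Ch]{Ch} M.-F. Chen, \emph{Analytic proof of dual variational formula for the first eigenvalue in dimension one}, Sci. China Ser. A 42 (1999).

\bibitem[CGL]{CGL} G. Citti, N. Garofalo, E. Lanconelli, \emph{Harnack's inequality for sum of squares of vector fields plus a potential}, Amer. J. Math. 115 (1993).

\bibitem[CR]{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971).

\bibitem[FS]{FS} G. B. Folland, E. M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974).

\bibitem[GV]{GV} N. Garofalo, D. Vassilev, \emph{Symmetry properties of positive entire solutions of Yamabe-type equations on groups of Heisenberg type}, Duke Math. J. 106 (2001).

\bibitem[GMM]{GMM} C. Guidi, A. Maalaoui, V. Martino, \emph{Singular CR structures of constant Webster curvature and applications}, arXiv:1908.10696.

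\bibitem[JL]{JL} D. Jerison, J. M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. 1 (1988).

\bibitem[JLX]{JLX} T. Jin, Y. Liao, J. Xiong, \emph{Classification and asymptotics for the boundary Yamabe equation with an isolated singularity}, arXiv:2611.07636.

\bibitem[KMPS]{KMPS} N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. 135 (1999).

\bibitem[Li]{Li} J. Li, \emph{Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group}, arXiv:2608.10642.

\bibitem[LZ]{LZ} Y. Y. Li, M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995).

\bibitem[Mi]{Mi} A. Mielke, \emph{Essential manifolds for an elliptic problem in an infinite strip}, J. Differential Equations 110 (1994).

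\bibitem[Mo]{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem[PQS]{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).

\end{thebibliography}

\end{document}
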